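\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title[Cutoff on irreducible representations]{A necessary and sufficient condition for cutoff of random walk on irreducible representations of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random walk on the irreducible representations of an arbitrary finite group, driven by tensoring with an arbitrary representation $\eta$, is studied. It is proved that the cutoff phenomenon can fail for only two reasons: an eigenvalue too close to the unit circle, or a subrepresentation of a bounded tensor power of $\eta$, of prescribed dimension, which does more for mixing than a positive fraction of all the steps. The main tool is a version of Bourgain's sharp threshold theorem for operators, with constants independent of the dimension. Checkable criteria for cutoff are deduced, and the dual characterization is obtained for random walk generated by a union of conjugacy classes.
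\end{abstract}

\maketitle

\section{Introduction}

Many Markov chains stay far from stationarity for a long time and then mix abruptly. This cutoff phenomenon was found for random transpositions in \cite{DSh} and is surveyed in \cite{D}. Most known cases were established one at a time, by locating the mixing time, and a basic problem is to say in general when cutoff occurs.

This paper treats the problem for random walk on $Irr(G)$, the set of irreducible representations of a finite group $G$. Fix a representation $\eta$. Write $d_{\rho}$ for the dimension of $\rho$ and $m_{\rho}(U)$ for its multiplicity in $U$. The walk moves from $\lambda$ to $\rho$ with probability
\[ K(\lambda,\rho)=\frac{d_{\rho}\,m_{\rho}(\lambda\otimes\eta)}{d_{\lambda}d_{\eta}}, \]
and the Plancherel measure $\pi(\rho)=d_{\rho}^2/|G|$ is stationary. Fulman \cite{F} proved cutoff for the natural permutation representations of $S_n$ and $GL(n,q)$. Further examples are analyzed in \cite{BDLT}.

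Let $t$ be the mixing time and $\beta$ the second largest modulus of an eigenvalue. Cutoff implies the product condition $t\log(1/\beta)\to\infty$, but the converse is false. Our main result, Theorem \ref{main}, identifies the only other obstruction, with no restriction on $G$ or $\eta$. If the product condition holds and cutoff fails, then for some fixed $j$ the $j$th tensor power of $\eta$ has a subrepresentation $U$, of dimension of order $(d_{\eta}/t)^j$, such that tensoring once with $U$ brings the walk closer to $\pi$ than a number of ordinary steps proportional to $t$. This $U$ satisfies a balance condition, and under that condition the converse holds too.

The following remarks place the result among earlier work.

\vspace{.1in}

(1): The product condition was proposed by Peres; see Chapter 18 of \cite{LP} for counterexamples to its sufficiency. Strengthened forms of it imply cutoff in wide classes of chains \cite{S}, \cite{PS1}, \cite{PS2}. The closest result is due to Blachar, Hermon and Salez \cite{BHS}, who give a sufficient condition for walks on abelian groups and point out that an exact characterization is missing. Corollary \ref{dimcor} extends their condition, in discrete time, to $Irr(G)$ for every finite group.

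(2): The model for our answer is the theorem of Friedgut and Bourgain \cite{Fr1} that a coarse threshold for a monotone property has a cause of bounded size. The comparison of a bounded structure with a sprinkling of random ones follows \cite{Fr2}.

(3): For nonabelian $G$ that theorem does not apply. The steps of the walk are tensor factors, and the isotypic decompositions of overlapping sets of factors do not commute. We therefore prove a sharp threshold theorem for operators (Theorem \ref{oper}). Junta theorems for operators on qubits are known \cite{RWZ}, \cite{BGX}, but here the dimension of a factor is unbounded and the constants must not depend on it.

(4): Fulman \cite{F} views random walk on $Irr(G)$ as dual to random walk on $G$ generated by conjugacy classes. The method handles both, and Theorem \ref{class} characterizes cutoff for the second family.

\vspace{.1in}

The results are qualitative: they decide whether cutoff occurs, but do not give its location or its window.

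The paper is arranged as follows. Section \ref{markov} shows that a failure of cutoff produces a nonconstant function which rarely changes in one step. Section \ref{group} translates the walk into operators on tensor powers. Section \ref{sharp} proves the theorem on operators. Section \ref{irr} proves the main result and two criteria for cutoff, and Section \ref{conj} treats random walk on $G$. Section \ref{example} gives examples, with $\eta$ irreducible, in which $j$ must be arbitrarily large.

\section{Preliminaries on Markov chain theory} \label{markov}

Let $K$ be a Markov chain $X_0=x_0,X_1,\ldots$ on a finite set, with stationary distribution $\pi>0$. Reversibility is not assumed. Let $p_r$ be the law of $X_r$ and put
\[ h_r=p_r/\pi,\qquad \Delta(r)=\|p_r-\pi\|_{TV},\qquad t(\epsilon)=\min\{r:\Delta(r)\le\epsilon\},\qquad t=t(1/4). \]
Let $\beta$ be the norm of $K$ on the mean zero functions in $L^2(\pi)$. We assume that $\beta<1$, that $x_0$ is a worst starting state at all times, and that $\Delta(r)\ge\beta^r/2$. The last two properties will be checked for both of our families. The second gives $t(\epsilon)\le\lceil\log_2(1/\epsilon)\rceil t$ (Section 4.5 of \cite{LP}).

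We always consider a sequence of chains, indexed by a suppressed parameter $n$, with $t\to\infty$. The symbols $O$, $o$ and $\asymp$ refer to $n\to\infty$. Put $\gamma=\log(1/\beta)$. The \emph{cutoff phenomenon} means that $t(\epsilon)/t(1-\epsilon)\to1$ for all $\epsilon\in(0,1/2)$. The \emph{product condition} means that $\gamma t\to\infty$.

\begin{lemma} \label{basic}
\begin{enumerate}
\item Cutoff implies the product condition.
\item For a probability measure $\nu$, a set of states $H$ and $u\ge0$,
\[ \|\nu K^u-\pi\|_{TV}\le\nu(H)+\beta^u\Big(\sum_{x\notin H}\frac{\nu(x)^2}{\pi(x)}\Big)^{1/2}. \]
\item For $L>0$, one has $\Delta(r+u)-\beta^u\sqrt L\le p_r(h_r>L)\le\Delta(r)+1/L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cutoff gives $\beta^{2t}\le2\Delta(2t)\to0$. For part 2, split $\nu$ into its restrictions to $H$ and to the complement. The first contributes at most its mass. Apply Cauchy--Schwarz and the definition of $\beta$ to the second. Part 3 follows from part 2 with $\nu=p_r$ and $H=\{h_r>L\}$, and from $\pi(H)\le1/L$.
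\end{proof}

Lemma \ref{easy} will give the easy direction of both characterizations.

\begin{lemma} \label{easy}
Fix $C,\theta>0$. Suppose that along a subsequence there are times $r\to\infty$ and probability measures $\nu$, supported in the support of $p_r$, with $\sum_x\nu(x)^2/p_r(x)\le C$ and
\begin{equation} \label{gain}
\|\nu-\pi\|_{TV}\le\Delta(\lceil(1+\theta)r\rceil)-\theta .
\end{equation}
Then cutoff fails.
\end{lemma}

\begin{proof}
By \eqref{gain}, $t(\theta/2)>(1+\theta)r$. Let $H=\{p_r>\pi\}$ and $a=1-\Delta(r)=\pi(H)+p_r(H^c)$. Cauchy--Schwarz gives $\nu(H^c)\le\sqrt{Ca}$, so
\[ 1-\theta\ge\nu(H)-\pi(H)\ge1-\sqrt{Ca}-a. \]
Thus $a\ge c$ for a constant $c>0$, and $t(1-c)\le r$.
\end{proof}

The next proposition starts the other direction. Like the arguments of \cite{PS1} and \cite{BHS}, it controls fluctuations by the decay of a convex functional of $h_r$. For $w\ge1$, let $\phi(y)$ be $0$ for $y\le e^w$, be $1$ for $y\ge e^{2w}$, and be linear in $\log y$ in between. Put
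\[ F_s=\phi(h_s),\qquad \xi_s=F_s(X_s)-F_{s-1}(X_{s-1}). \]

\begin{prop} \label{coarse}
Suppose that the product condition holds and cutoff fails, and take $w=\sqrt{\gamma t}$. Along a subsequence there are times $r\asymp t$ with the following properties.
\begin{enumerate}
\item The variance of $F_r(X_r)$ is bounded away from $0$.
\item For each fixed $j$ and $r-j\le s\le r$,
\[ \ee\,\xi_s^2\le\ee\big[|\xi_s|\min(1,w|\xi_s|)\big]=O(1/r),\qquad \ee\big[(\xi_s)_+^2\big]=O(1/(wr)). \]
\item Let $\nu$ be probability measures with $\sum_x\nu(x)^2/p_r(x)=O(1)$ and $\nu(F_r)\le p_r(F_r)-c$, where $c>0$ is fixed. Then there are a fixed $\theta>0$ and $u=o(r)$ such that, for large $n$, \eqref{gain} holds with $\nu K^u$ and $r+u$ in place of $\nu$ and $r$.
\end{enumerate}
\end{prop}

\begin{proof}
Pass to a subsequence on which $T:=t(\epsilon)\ge(1+\epsilon)t(1-\epsilon)$ for a fixed $\epsilon\le1/4$. Then $T\asymp t$, and $\epsilon<\Delta(s)\le1-\epsilon$ on the interval $I=[T/(1+\epsilon),T)$.

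Let $\Phi(y)=\int_0^y\phi$ and $\Psi(s)=\pi(\Phi(h_s))\in[0,1]$. Define
\[ B(a,b)=\Phi(a)-\Phi(b)-\phi(b)(a-b). \]
This is the integral of $|a-y|\,d\phi(y)$ over the interval between $a$ and $b$, so it is nonnegative. Since $\sum_x\pi(x)K(x,x')(h_{s-1}(x)-h_s(x'))=0$ for each $x'$,
\begin{equation} \label{breg}
\Psi(s-1)-\Psi(s)=\sum_{x,x'}\pi(x)K(x,x')\,B(h_{s-1}(x),h_s(x')).
\end{equation}
Hence $\Theta=\Psi+\Delta$ is non-increasing, with values in $[0,2]$.

Let $I'$ be the set of integers in the middle third of $I$. Choose $\ell\asymp T$ so that $[r-\ell,r+\ell]\subset I$ for $r\in I'$. We claim that, for a large constant $M$, some $r\in I'$ satisfies
\begin{equation} \label{flat}
\Theta(r-v)-\Theta(r+v)\le Mv/r\qquad(1\le v\le\ell).
\end{equation}
Otherwise every point of $I'$ is the center of an interval violating \eqref{flat}. By the Vitali covering lemma, some disjoint ones have radii summing to at least $|I'|/7$. Then $\Theta$ decreases by at least $M|I'|/(7T)$, which exceeds $2$ for large $M$. Fix $r$ as in \eqref{flat}, and put $u=\lceil2w/\gamma\rceil=o(r)$.

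Part 3 of Lemma \ref{basic} gives
\[ p_r(F_r=1)\ge\Delta(r+u)-e^{-w},\qquad p_r(F_r>0)\le\Delta(r)+e^{-w}. \]
This proves part 1.

For part 2, let $a>0$ and $z=|\phi(a)-\phi(b)|$. As a function of $\log y$, $\phi$ has slope at most $1/w$. So $d\phi$ gives mass at least $z/2$ to the points $y$ between $a$ and $b$ with $|\log(y/a)|\ge wz/2$. It follows that
\[ B(a,b)\ge\tfrac12az(1-e^{-wz/2})\ge\tfrac18az\min(1,wz), \]
and that $B(a,b)\ge awz^2/4$ when $b>a$. Insert these bounds in \eqref{breg}, whose left side is $O(1/r)$ by \eqref{flat}. Since $\pi(x)h_{s-1}(x)K(x,x')$ is the law of $(X_{s-1},X_s)$, part 2 follows.

For part 3, use part 2 of Lemma \ref{basic} with $H=\{h_r>e^{2w}\}$. Off $H$ one has $1/\pi\le e^{2w}/p_r$, so
\[ \|\nu K^u-\pi\|_{TV}\le\nu(F_r)+O(e^{-w})\le\Delta(r)-c+o(1). \]
For small fixed $\theta$ and large $n$, \eqref{flat} gives $\Delta(\lceil(1+\theta)(r+u)\rceil)\ge\Delta(r)-3M\theta$. Take $(3M+1)\theta<c$.
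\end{proof}

\section{Preliminaries on tensor powers and group theory} \label{group}

Let $V$ be a Hilbert space of finite dimension $d$, and let $[r]=\{1,\ldots,r\}$. For $A\subseteq[r]$, an operator on $V^{\otimes A}$ is also regarded as an operator on $V^{\otimes r}$. We write $\tau$ for the normalized trace, $\|y\|_p=\tau(|y|^p)^{1/p}$, and $\|y\|$ for the operator norm.

Let $E_i$ be the normalized partial trace over the $i$th factor. It is an average of unitary conjugations, so it preserves positivity and contracts all these norms. Put $D_i=1-E_i$, and let $E_A$ and $D_A$ be the products over $i\in A$. An operator $y$ on $V^{\otimes A}$ is \emph{centered} if $E_iy=0$ for all $i\in A$. The Hoeffding components $f_S=D_SE_{S^c}f$ of an operator $f$ (see \cite{GB}) are centered and mutually orthogonal, and
\[ D_Af=\sum_{S\supseteq A}f_S,\qquad \sum_i\|D_if\|_2^2=\sum_S|S|\,\|f_S\|_2^2. \]

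A \emph{planting} of size $j$ is a family of operators $\omega_A\ge0$ on $V^{\otimes A}$, indexed by the $j$-subsets $A$ of $[r]$, with $\sum_A\tau(\omega_A)=1$. It is \emph{$C$-balanced} if
\[ \omega^B:=\sum_{A\supseteq B}E_{A\setminus B}\,\omega_A\le C\qquad\text{for all }B\subseteq[r]. \]
The following second moment bound says that a balanced planting is hard to detect.

\begin{lemma} \label{contig}
For a $C$-balanced planting of size $j$ and any operators $y,y_1,\ldots,y_r$,
\[ \Big|\sum_A\tau(\omega_Ay)\Big|^2\le2^jC\|y\|_2^2,\qquad
\Big|\sum_A\sum_{i\in A}\tau(\omega_Ay_i)\Big|^2\le j2^jC\sum_i\|y_i\|_2^2. \]
\end{lemma}

\begin{proof}
If $A\cap A'=B$, then $\tau(\omega_A\omega_{A'})=\tau(E_{A\setminus B}\omega_A\cdot E_{A'\setminus B}\omega_{A'})$. Traces of products of two positive operators are nonnegative. Therefore
\[ \Big\|\sum_A\omega_A\Big\|_2^2\le\sum_B\tau\big((\omega^B)^2\big)\le C\sum_B\tau(\omega^B)=2^jC. \]
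In $\sum_i\|\sum_{A\ni i}\omega_A\|_2^2$ each pair $A,A'$ is counted at most $j$ times. Now apply Cauchy--Schwarz.
\end{proof}

Let $\eta$ be a unitary representation of $G$ on $V$, and let $\eta^r$ be its $r$th tensor power. For a representation $U$, put $P_U(\rho)=d_{\rho}m_{\rho}(U)/d_U$. Then $P_UK=P_{U\otimes\eta}$. The walk is started at the trivial representation, so $p_r=P_{\eta^r}$. Parts 1 and 2 of the next lemma are standard (compare Section 3 of \cite{F}).

For $T\subseteq[r]$ and a function $F$ on $Irr(G)$, let $F[T]$ be the operator which acts as $F(\rho)$ on the $\rho$-isotypic part of $V^{\otimes T}$.

\begin{lemma} \label{model}
\begin{enumerate}
\item $\beta=\max_{g\ne1}|\chi^{\eta}(g)|/d_{\eta}$.
\item The trivial representation is a worst starting state, and $\Delta(r)\ge\beta^r/2$.
\item If $T'\subseteq T$, then $F'[T']$ and $F[T]$ commute. If $|T|=s$ and $|T'|=s-1$, their joint spectral distribution under $\tau$ is the law of $(F'(X_{s-1}),F(X_s))$.
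\end{enumerate}
\end{lemma}

\begin{proof}
As $g$ runs over class representatives, the functions $\rho\mapsto\chi^{\rho}(g)/d_{\rho}$ form an orthogonal basis of $L^2(\pi)$. They are eigenfunctions of $K$ with eigenvalues $\chi^{\eta}(g)/d_{\eta}$, which proves part 1. They are bounded by $1$ and equal $1$ at the trivial representation, which gives $\Delta(r)\ge\beta^r/2$. Tensoring with $\lambda$ is a Markov kernel which fixes $\pi$ and sends $p_r$ to $K^r(\lambda,\cdot)$, so $\lambda$ is no worse a start.

Finally, $F[T]$ is a linear combination of the operators $\eta(g)^{\otimes T}$, and these commute with $F'[T']$. When $|T'|=s-1$, the subspace of $V^{\otimes T}$ of type $\lambda$ on $T'$ and type $\rho$ on $T$ has relative dimension $p_{s-1}(\lambda)K(\lambda,\rho)$.
\end{proof}

\section{Sharp thresholds for operators} \label{sharp}

This section involves no group. Subsection \ref{sharpstate} states the result, Subsection \ref{flatten} proves three inequalities for tensors, and Subsection \ref{sharpproof} combines them.

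\subsection{Main result: statement and discussion} \label{sharpstate}

\begin{theorem} \label{oper}
For all $M,c>0$ there are $\delta>0$ and $j_0$ such that the following holds for all $V$ and $r$. Let $f$ be a Hermitian operator on $V^{\otimes r}$ with $\|f\|\le1$ and $\|f-\tau(f)\|_2^2\ge c$. Suppose that $D_if=a_i+b_i$, where
\[ \|a_i\|\le2,\qquad\sum_i\|a_i\|_1\le M,\qquad\sum_i\|b_i\|_2^2\le\delta. \]
Then for some $1\le j\le j_0$ there are orthogonal projections $\Pi_A$ on $V^{\otimes A}$, indexed by the $j$-subsets of $[r]$, such that
\begin{enumerate}
\item $\sum_A\tau(\Pi_A)\ge\delta$;
\item $\sum_{A\supseteq B}E_{A\setminus B}\Pi_A\le1/\delta$ for all $B\subseteq[r]$;
\item $\Pi_A\,E_{A^c}\big((D_Af)^2\big)\,\Pi_A\ge\delta\,\Pi_A$ for all $A$.
\end{enumerate}
The family $(\Pi_A)$ is invariant under each permutation of the factors that fixes $f$, and under conjugation by each unitary $\alpha^{\otimes r}$ that commutes with $f$. If $f$ is diagonal in a product basis, then so are the $\Pi_A$.
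\end{theorem}

Parts 1 and 2 say that the $\Pi_A$, once normalized, form a balanced planting. Part 3 says that the planted factors have a macroscopic effect on $f$. The statement should be compared with the classical one.

\begin{theorem} \label{bourgain}
(Bourgain \cite{Fr1}; see Chapter 10 of \cite{O}) For all $M,c>0$ there is $\delta>0$ with the following property. Let $f$ be a Boolean function of independent identically distributed random variables, with variance at least $c$ and total influence at most $M$. Then, with probability at least $\delta$, some set of at most $1/\delta$ of the variables takes values which shift the conditional expectation of $f$ by at least $\delta$.
\end{theorem}

For Boolean functions the $L^1$ and $L^2$ influences agree up to a constant, so the hypotheses match. Theorem \ref{bourgain} is not used below. Its proof works with one outcome of the variables at a time, which is not possible for operators. We use fourth moments and conditional variances, in the spirit of \cite{KLLM}. The new point is that an operator-valued fourth moment involves many more terms than the conditional variances. Lemma \ref{three} allows these terms to be removed by induction.

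\subsection{Flattenings} \label{flatten}

Fix a partition of $[r]$ into blocks $I_1,\ldots,I_k$, and put $H_i=V\otimes\mathbb{C}^{I_i}$. By a \emph{tensor} we mean an operator $z$ on $H_1\otimes\cdots\otimes H_k$. In a fixed orthonormal product basis its entries have $2k$ indices, a first and a second index for each $i$.

For $x\in\{0,1,2\}^k$, arrange these entries in a matrix $z_x$. From factor $i$, the rows are labelled by neither index if $x_i=0$, by the first index if $x_i=1$, and by both if $x_i=2$. The remaining indices label the columns. Let $s(x)$ be the number of ones in $x$. With $S^p$ the usual Schatten norm, define
\[ |z|_{x,p}=d^{-(k-s(x))/2-s(x)/p}\,\|z_x\|_{S^p}. \]
For $p=2$ this does not depend on $x$. We denote it by $|z|$, and its inner product by $\langle\cdot,\cdot\rangle$. Clearly
\begin{equation} \label{interp}
|z|_{x,4}^4\le|z|_{x,\infty}^2\,|z|^2.
\end{equation}

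A \emph{transversal} is a set with exactly one element in each block. A family of centered operators $z_S$ on $V^{\otimes S}$, indexed by transversals, is identified with the block diagonal tensor $z=\bigoplus_Sz_S$. We call this a \emph{centered tensor}. It satisfies $|z|^2=\sum_S\|z_S\|_2^2$.

Let $\mathcal P$ be the orthogonal projection onto centered tensors. In each factor it is a difference of two averages of unitary conjugations. Such a conjugation multiplies $z_x$ on both sides by unitaries, so
\begin{equation} \label{proj}
|\mathcal Pz|_{x,p}\le2^k|z|_{x,p}.
\end{equation}

Now let $f$ be Hermitian with $\|f\|\le1$. Let $\kappa$ be the centered tensor formed by the components $f_S$ on transversals. For $|A|\le k$, put
\[ \sigma_A=\sum_{S\supseteq A,\ |S|=k}E_{S\setminus A}(f_S^2). \]
If $S\ne S'$ both contain $A$, then $E_{A^c}(f_Sf_{S'})=0$. Hence
\begin{equation} \label{bessel}
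0\le\sigma_A\le E_{A^c}\big((D_Af)^2\big)\le4^{|A|}.
\end{equation}

\begin{lemma} \label{bounded}
One has $|\kappa|\le1$, and $|\kappa|_{x,\infty}\le2^k$ for all $x$. If $x\in\{0,1\}^k$, then $|\kappa|_{x,4}^4\le\sum_{|A|=s(x)}\tau(\sigma_A^2)$.
\end{lemma}

\begin{proof}
The first claim follows from $\|f\|_2\le1$. Apart from zero rows and columns, $\kappa_x$ is block diagonal. Its blocks are indexed by the sets $A$ consisting of one element from each $I_i$ with $x_i=1$.

Fix such an $A$, and give $\mathrm{End}(V^{\otimes A^c})$ the inner product $\tau(y^*y')$. The operator $D_Af$ acts by left multiplication on $V^{\otimes A}\otimes\mathrm{End}(V^{\otimes A^c})$, with norm at most $2^k$. Let $T$ consist of one element from each $I_i$ with $x_i=2$, and $T'$ of one element from each $I_i$ with $x_i=0$. For centered operators $y$ on $V^{\otimes T}$ and $y'$ on $V^{\otimes T'}$,
\[ E_{A^c}\big(y^*(D_Af)y'\big)=E_{A^c}\big(y^*f_{A\cup T\cup T'}\,y'\big). \]
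Centered operators on different sets are orthogonal, and the matrix units times $\sqrt d$ are an orthonormal basis of $\mathrm{End}(V)$. So the block of $d^{-(k-s(x))/2}\kappa_x$ indexed by $A$ is, up to isometries, a compression of $D_Af$. This proves the second claim.

If $x\in\{0,1\}^k$, the corresponding block of $d^{-(k-s(x))}\kappa_x\kappa_x^*$ is the sum of $E_{S\setminus A}(f_S^2)$ over transversals $S\supseteq A$. It lies between $0$ and $\sigma_A$, which proves the third claim.
\end{proof}

The next lemma is the fourth moment case of the noncommutative Rosenthal inequality \cite{JX}, iterated as in \cite{HP} and \cite{BLNH}. We include the short proof.

\begin{lemma} \label{rosen}
Let $z$ be a centered tensor and fix $i$. For $m\in I_i$ put $Z_m=\sum_{S\ni m}z_S$. Then
\[ \sum_{m\in I_i}\|Z_m\|_4^4\le2^k\sum_{y:\,y_i=1}|z|_{y,4}^4. \]
\end{lemma}

\begin{proof}
Consider rectangular matrices $v_m$ of a common shape, where the entries of $v_m$ are traceless operators on the $m$th copy of $V$. Expand
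\[ (\Tr\otimes\tau)\Big|\sum_mv_m\Big|^4=\sum(\Tr\otimes\tau)(v_{m_1}v_{m_2}^*v_{m_3}v_{m_4}^*). \]
Terms in which an index occurs only once vanish. For $m\ne l$ and $Y=v_mv_l^*$, the crossing term satisfies
\[ |(\Tr\otimes\tau)(Y^2)|\le(\Tr\otimes\tau)(YY^*)=\Tr\big(E_m(v_m^*v_m)\,E_l(v_l^*v_l)\big). \]
So the whole expression is at most
\[ \sum_m(\Tr\otimes\tau)|v_m|^4+\Tr\Big[\Big(\sum_mE_m(v_mv_m^*)\Big)^2\Big]+2\Tr\Big[\Big(\sum_mE_m(v_m^*v_m)\Big)^2\Big]. \]
The three terms are the normalized fourth powers of the $S^4$ norms of $\bigoplus_mv_m$, flattened according to $1$, $0$ and $2$ respectively, the last counted twice.

Apply this to the matrix $\bigoplus_{m\in I_i}Z_m$, for each block other than $I_i$ in turn. After each step, the three resulting matrices are again sums of centered terms over each remaining block.
\end{proof}

Write $x\wedge y$ and $x\vee y$ for the coordinatewise minimum and maximum.

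\begin{lemma} \label{three}
Given $x$ and tensors $T_1,T_2,T_3$, define a tensor $R$ by
\[ R_x=d^{-(k-s(x))}(T_1)_x(T_2)_x^*(T_3)_x. \]
Then $|R|\le|T_1|\,|T_2|_{x,\infty}|T_3|_{x,\infty}$, and for every $y$,
\[ |R|_{y,\infty}\le|T_1|_{x\wedge y,\infty}\,|T_2|_{x,\infty}\,|T_3|_{x\vee y,\infty}. \]
\end{lemma}

\begin{proof}
The first bound is H\"older's inequality. In the second, the powers of $d$ agree because $s(x\wedge y)+s(x\vee y)=s(x)+s(y)$, so we omit them.

Sort the $2k$ indices into four groups. Group $a$ labels rows for both $x$ and $y$, group $b$ for $x$ only, group $c$ for $y$ only, and group $e$ for neither. Then
\[ R(a,b,c,e)=\sum_{a',b',c',e'}T_1(a,b,c',e')\,\overline{T_2(a',b',c',e')}\,T_3(a',b',c,e). \]
Let $v(a,c)$ and $v'(b,e)$ be unit vectors, and define the matrices
\[ Y(bc;c'e')=\sum_av(a,c)T_1(a,b,c',e'),\qquad Y'(a'b';bc)=\sum_ev'(b,e)T_3(a',b',c,e). \]
The rows of $(T_1)_{x\wedge y}$ are labelled by $a$, and the columns of $(T_3)_{x\vee y}$ by $e$. Hence $\|Y\|_{S^2}\le\|(T_1)_{x\wedge y}\|$ and $\|Y'\|_{S^2}\le\|(T_3)_{x\vee y}\|$. The pairing of $R$ with $v\otimes v'$ is $\Tr((T_2)_x^*Y'Y)$. Its modulus is at most $\|(T_2)_x\|\,\|Y'\|_{S^2}\|Y\|_{S^2}$.
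\end{proof}

\subsection{Proof of Theorem \ref{oper}} \label{sharpproof}

\begin{proof}
Take $j_0=\lceil(8M+4)/c\rceil$, and suppose that no $\delta$ works. Then there is a sequence of counterexamples with $\delta\to0$. We show that a subsequence satisfies the conclusion with a fixed positive constant, which is a contradiction.

We have $\sum_i\|D_if\|_2^2\le4M+2$, so the components with $|S|>j_0$ have total squared norm at most $c/2$. Along a subsequence there is thus a fixed $1\le k\le j_0$ with $\sum_{|S|=k}\|f_S\|_2^2\ge c/(2j_0)$. For a random partition into $k$ blocks, a given $k$-set is a transversal with probability at least $k^{-k}$. So the blocks can be chosen with $|\kappa|$ bounded away from $0$.

The main step is to prove that $\sum_{1\le|A|\le k}\tau(\sigma_A^2)$ does not tend to $0$. Suppose that it does. We show that $|\kappa|_{x,4}\to0$ for every $x\ne(0,\ldots,0)$, by induction on the number of twos in $x$. This is absurd, since $|\kappa|_{x,4}=|\kappa|$ for $x=(2,\ldots,2)$. The case with no twos is given by Lemma \ref{bounded}.

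Suppose that $x_i=2$. Define $R$ as in Lemma \ref{three} with $T_1=T_2=T_3=\kappa$. Then
\[ \langle R,\kappa\rangle=|\kappa|_{x,4}^4,\qquad|R|\le4^k. \]
Let $y$ satisfy $y_i=1$. Then $x\wedge y$ is nonzero and has fewer twos than $x$, so $\epsilon:=|\kappa|_{x\wedge y,4}\to0$. Write $\kappa=\kappa'+\kappa''$ by splitting the singular values of $d^{-(k-s(x\wedge y))/2}\kappa_{x\wedge y}$ into those which are at most $\epsilon$ and the others. Then
\[ |\kappa'|_{x\wedge y,\infty}\le\epsilon,\quad|\kappa'|\le1,\qquad|\kappa''|_{x\wedge y,\infty}\le2^k,\quad|\kappa''|\le\epsilon. \]
Taking $T_1=\kappa'$ and $T_1=\kappa''$ gives a decomposition $R=R'+R''$. By Lemmas \ref{bounded} and \ref{three},
\[ |R'|_{y,\infty}\le4^k\epsilon,\quad|R'|\le4^k,\qquad|R''|_{y,\infty}\le8^k,\quad|R''|\le4^k\epsilon. \]
Now \eqref{interp} shows that $|R|_{y,4}\to0$.

Put $z=\mathcal PR$, and define $Z_m$ as in Lemma \ref{rosen}. That lemma and \eqref{proj} give $\sum_m\|Z_m\|_4^4\to0$. Also $\sum_m\|Z_m\|_2^2=|z|^2\le16^k$. By orthogonality of the Hoeffding components,
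\[ |\kappa|_{x,4}^4=\langle z,\kappa\rangle=\sum_{m\in I_i}\tau(Z_m^*D_mf). \]
By H\"older's inequality this is at most
\[ \Big(\sum_m\|Z_m\|_4^4\Big)^{1/4}\Big(\sum_m\|a_m\|_{4/3}^{4/3}\Big)^{3/4}+4^k\Big(\sum_m\|b_m\|_2^2\Big)^{1/2}. \]
Since $\|a_m\|_{4/3}^{4/3}\le2\|a_m\|_1$, both terms tend to $0$. This completes the induction.

So along a subsequence there are fixed $1\le j\le k$ and $\delta_1>0$ with $\sum_{|A|=j}\tau(\sigma_A^2)\ge\delta_1$. For $|B|\le j$, the definition of $\sigma_A$ and \eqref{bessel} give
\begin{equation} \label{marg}
\sum_{A\supseteq B,\ |A|=j}E_{A\setminus B}\,\sigma_A=\binom{k-|B|}{j-|B|}\sigma_B\le8^k.
\end{equation}
Let $\Pi_A$ be the spectral projection of $\sigma_A$ for the interval $[\delta_2,\infty)$, where $\delta_2=\delta_1/(2\cdot8^k)$. Then $\sigma_A^2\le\delta_2\sigma_A+16^k\Pi_A$. Taking traces and using \eqref{marg} with $B=\emptyset$ gives $\sum_A\tau(\Pi_A)\ge\delta_1/(2\cdot16^k)$, which is part 1. Part 2 follows from $\Pi_A\le\sigma_A/\delta_2$ and \eqref{marg}. Part 3 follows from \eqref{bessel}. The final assertions hold for the operators $\sigma_A$, which do not depend on the blocks, and hence for the $\Pi_A$.
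\end{proof}

\section{Random walk on $Irr(G)$} \label{irr}

Throughout this section $(G,\eta)$ runs through a sequence of finite groups and unitary representations with $\beta<1$ and $t\to\infty$. The condition $\beta<1$ says that no $g\ne1$ acts as a scalar, and without it the walk does not converge to $\pi$. The character of $\eta$ need not be real.

\subsection{Main result: statement and discussion}

Let $U\subseteq V^{\otimes j}$ be a nonzero subrepresentation which is stable under permutations of the factors. Let $\omega$ be the projection onto $U$, rescaled so that $\tau(\omega)=1$. Call $U$ \emph{$C$-critical at time $r$} if
\[ d_U\le C(d_{\eta}/r)^j\qquad\text{and}\qquad\|E_{\{i+1,\ldots,j\}}\,\omega\|\le Cr^i\quad(1\le i\le j). \]
The case $i=j$ gives $d_U\ge C^{-1}(d_{\eta}/r)^j$. Informally, $r$ is the time at which some $j$ of the steps first have a fair chance of lying in $U$.

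We say that there is a \emph{shortcut} if, for some fixed $j\ge1$ and $C,\theta>0$, there are along a subsequence times $r\asymp t$ and subrepresentations $U\subseteq V^{\otimes j}$, $C$-critical at time $r$, with
\[ \|P_{U\otimes\eta^{r-j}}-\pi\|_{TV}\le\Delta(\lceil(1+\theta)r\rceil)-\theta. \]
Thus confining $j$ steps to $U$ is worth more than $\theta r$ extra steps. Let $N$ be the normalizer of $\eta(G)$ in the unitary group of $V$.

\begin{theorem} \label{main}
Random walk on $Irr(G)$ has a cutoff if and only if the product condition holds and there is no shortcut. More precisely:
\begin{enumerate}
\item If the product condition fails, or if there is a shortcut, then cutoff fails.
\item If the product condition holds and cutoff fails, then there is a shortcut in which $U$ is stable under $N$.
\end{enumerate}
\end{theorem}

Criticality involves only $r$ and a bounded tensor power of $\eta$. For this reason shortcuts can be excluded when only the order of magnitude of $t$ is known. The next two corollaries do this in different ways.

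\begin{cor} \label{dimcor}
If $\gamma t/\max(1,\log(d_{\eta}/t))\to\infty$, then cutoff holds. In particular, when $d_{\eta}=O(t)$, cutoff is equivalent to the product condition.
\end{cor}

\begin{cor} \label{reson}
Suppose that the product condition holds and cutoff fails. Then for some fixed $j$, along a subsequence, $V^{\otimes j}$ has an $N$-stable subspace of dimension $\asymp(d_{\eta}/t)^j$. If moreover $\frac1{|G|}\sum_g|\chi^{\eta}(g)|^{2j}=O(1)$ for every $j$, then
\[ t\asymp d_{\eta}/d_{\rho}^{1/j} \]
along that subsequence, for some irreducible constituent $\rho$ of $\eta^j$.
\end{cor}

When $G$ is abelian, the walk is ordinary random walk on the dual group with $d_{\eta}$ generators. Corollary \ref{dimcor} is then the discrete time form of the following result, which also comes with a bound on the window.

\begin{theorem} (\cite{BHS})
A sequence of continuous time random walks on finite abelian groups, with spectral gap $\gamma$, mixing time $t$ and smallest nonzero jump rate $\mu_*$, has a cutoff if $\gamma t/\max(1,\log(1/(\mu_*t)))\to\infty$.
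\end{theorem}

Corollary \ref{reson} is of a different kind. It needs no lower bound on the rate at which $\gamma t$ grows. It parallels Friedgut's theorem \cite{Fr1} that coarse thresholds of graph properties occur only at rational powers of the number of vertices.

\subsection{Proof of Theorem \ref{main}}

Let $U$ be $C$-critical at time $r$, with $j$ and $C$ fixed and $r\to\infty$. Place $\omega$ on the first $j$ factors of $V^{\otimes r}$. Put $\ee_{\omega}y=\tau(\omega y)$ and $J=\{j+1,\ldots,r\}$.

\begin{lemma} \label{transfer}
Let $B\subseteq[j]$, and let $y$ be an operator on $V^{\otimes(B\cup J)}$.
\begin{enumerate}
\item If $y$ is invariant under all permutations of $B\cup J$, then $\ee_{\omega}y=O(\|y\|_2)$.
\item If $y$ is invariant under the permutations which fix one given element of $B$, then $\ee_{\omega}y=O(\sqrt r\,\|y\|_2)$.
\item The measure $\nu=P_{U\otimes\eta^{r-j}}$ satisfies $\sum_{\rho}\nu(\rho)^2/p_r(\rho)=O(1)$.
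\end{enumerate}
\end{lemma}

\begin{proof}
Put a copy of $E_{[j]\setminus B}\,\omega$ on each $|B|$-subset of $B\cup J$, and divide by the number of these subsets. A given $i$-set lies in a fraction $O(r^{-i})$ of them, so criticality makes this planting $O(1)$-balanced. Part 1 is the first bound of Lemma \ref{contig}. Part 2 is the second bound, applied to the copies $y_i$ of $y$ in which the given element is moved to $i$. Finally, $\nu(F)=\ee_{\omega}F[[r]]$ for any function $F$ on $Irr(G)$. By part 1 this is $O(p_r(F^2)^{1/2})$, which is equivalent to part 3.
\end{proof}

\begin{proof} (Of part 1 of Theorem \ref{main})
Combine part 1 of Lemma \ref{basic}, Lemma \ref{easy} and part 3 of Lemma \ref{transfer}.
\end{proof}

\begin{proof} (Of part 2 of Theorem \ref{main})
Take $r$, $w$ and $F_s$ from Proposition \ref{coarse}. For $T\subseteq[r]$ put $g_T=F_{|T|}[T]$, and let $f=g_{[r]}$.

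First we check the hypotheses of Theorem \ref{oper}. The variance of $f$ is bounded below by part 1 of Proposition \ref{coarse}. By Lemma \ref{model}, the operator $\xi=f-g_{[r]\setminus i}$ has the distribution of $\xi_r$, and $D_if=D_i\xi$. Put
\[ a_i=D_i\big(\xi\,1_{|\xi|\ge1/w}\big),\qquad b_i=D_i\big(\xi\,1_{|\xi|<1/w}\big). \]
Then $\|a_i\|\le2$. Part 2 of Proposition \ref{coarse} gives $\|a_i\|_1=O(1/r)$ and $\|b_i\|_2^2=O(1/(wr))$. Since $w\to\infty$, Theorem \ref{oper} applies for large $n$. Pass to a subsequence on which $j$ is constant.

The operator $f$ is invariant under permutations of the factors. An element $\alpha\in N$ induces an automorphism of $G$ which preserves $\chi^{\eta}$, and hence $h_r$. So $\alpha^{\otimes r}$ commutes with $f$. The $\Pi_A$ are therefore copies of one projection $\Pi$, whose range $U\subseteq V^{\otimes j}$ is stable under permutations and under $N\supseteq\eta(G)$. Parts 1 and 2 of Theorem \ref{oper} give
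\[ \delta\le\binom rj\tau(\Pi)\le\frac1{\delta},\qquad\binom{r-i}{j-i}E_{\{i+1,\ldots,j\}}\Pi\le\frac1{\delta}. \]
Thus $U$ is $O(1)$-critical at time $r$. Part 3 gives $\ee_{\omega}(D_{[j]}f)^2\ge\delta$.

Next we show that some of the planted steps change the outcome. For $B\subseteq[j]$ put $e_B=E_{[j]\setminus B}f$. Removing one factor at a time and using part 2 of Proposition \ref{coarse}, we get
\[ \|e_B-g_{B\cup J}\|_2\le\|f-g_{B\cup J}\|_2=O(r^{-1/2}). \]
The operator $(e_B-g_{B\cup J})^2$ is invariant under permutations of $B\cup J$. So $\ee_{\omega}(e_B-g_{B\cup J})^2\to0$ by part 1 of Lemma \ref{transfer}. Now
\[ D_{[j]}f=\sum_B(-1)^{j-|B|}e_B, \]
the signs sum to zero, and $y\mapsto(\ee_{\omega}y^2)^{1/2}$ is a seminorm on Hermitian operators. Hence, for large $n$, some $B$ satisfies
\begin{equation} \label{change}
\ee_{\omega}(g_{B\cup J}-g_J)^2\ge c:=4^{-j}\delta/2.
\end{equation}

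It remains to see that the change goes in the right direction. Choose a chain $\emptyset=B_0\subset B_1\subset\cdots\subset B_j=[j]$ which passes through $B$, and put $Y_i=g_{B_i\cup J}$. These operators commute, so under $\ee_{\omega}$ they are jointly distributed random variables with values in $[0,1]$. Part 2 of Proposition \ref{coarse} gives $\|(Y_i-Y_{i-1})_+\|_2^2=O(1/(wr))$. By part 2 of Lemma \ref{transfer},
\[ \ee_{\omega}(Y_i-Y_{i-1})_+=O(w^{-1/2})\to0. \]
Together with \eqref{change}, this gives
\begin{equation} \label{down}
\ee_{\omega}(Y_0-Y_j)=\sum_i\ee_{\omega}|Y_i-Y_{i-1}|-2\sum_i\ee_{\omega}(Y_i-Y_{i-1})_+\ge c-o(1).
\end{equation}
Here $\ee_{\omega}Y_0=\tau(g_J)=p_r(F_r)+o(1)$, and $\ee_{\omega}Y_j=\nu(F_r)$ for $\nu=P_{U\otimes\eta^{r-j}}$. By part 3 of Lemma \ref{transfer}, part 3 of Proposition \ref{coarse} applies to $\nu$. Since $\nu K^u=P_{U\otimes\eta^{r+u-j}}$ and $U$ is also $O(1)$-critical at time $r+u$, this is a shortcut.
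\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof} (Of Corollary \ref{dimcor})
The product condition holds, so it suffices to rule out a shortcut $U$. By hypothesis, $\log d_U=o(\gamma t)$. Put $L=d_U^2e^{\sqrt{\gamma t}}$ and $u=\lceil\gamma^{-1}\log L\rceil=o(r)$. Let $H=\{h_{r-j}>L\}$, and let $H'$ be the set of constituents of the products $\lambda\otimes U$ with $\lambda\in H$.

The squared dimensions of the constituents of $\lambda\otimes U$ sum to at most $d_{\lambda}^2d_U^2$. Hence $\pi(H')\le d_U^2/L\to0$. On the other hand, part 3 of Lemma \ref{basic} gives
\[ P_{U\otimes\eta^{r-j}}(H')\ge p_{r-j}(H)\ge\Delta(r-j+u)-L^{-1/2}. \]
So $\|P_{U\otimes\eta^{r-j}}-\pi\|_{TV}\ge\Delta(\lceil(1+\theta)r\rceil)-o(1)$, a contradiction.
\end{proof}

\begin{proof} (Of Corollary \ref{reson})
The first claim is contained in part 2 of Theorem \ref{main}. The average of $|\chi^{\eta}|^{2j}$ equals $\sum_{\rho}m_{\rho}(\eta^j)^2$. If it is bounded, then $U$ is a sum of boundedly many irreducible representations, and the largest of them has dimension $\asymp d_U$.
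\end{proof}

\section{Random walk on $G$} \label{conj}

Let $\C\subseteq G$ be a nonempty union of conjugacy classes. Let $z_1,z_2,\ldots$ be independent and uniform in $\C$, and put $X_r=z_1\cdots z_r$. Now $\pi$ is the uniform distribution on $G$. The kernel $K$ is normal, and its eigenvalues are the averages over $\C$ of the functions $\chi^{\rho}/d_{\rho}$. Testing against these functions gives $\Delta(r)\ge\beta^r/2$, and all starting states are equivalent. We again consider a sequence with $\beta<1$ and $t\to\infty$.

Take $V=\mathbb{C}^{\C}$, and view functions of the steps as diagonal operators. A diagonal planting of size $j$ is the same as a random pair $(A,x)$, where $A\subseteq[r]$ has size $j$ and $x\in\C^A$. It is $C$-balanced if
\[ \pp(B\subseteq A,\ x_B=y)\le C|\C|^{-|B|}\qquad\text{for all }B\subseteq[r],\ y\in\C^B. \]
The \emph{planted walk} takes the steps $x$ at the times in $A$, and independent uniform steps at all other times. A \emph{shortcut} now means a subsequence of $C$-balanced plantings of size $j$, at times $r\asymp t$, for which the law $\nu$ of the planted walk at time $r$ satisfies \eqref{gain}. As before, $j$, $C$ and $\theta$ are fixed.

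\begin{theorem} \label{class}
Random walk on $G$ generated by $\C$ has a cutoff if and only if the product condition holds and there is no shortcut.
\end{theorem}

\begin{proof}
By Lemma \ref{contig}, the law $\nu$ of a balanced planted walk has $\sum\nu^2/p_r=O(1)$. So Lemmas \ref{basic} and \ref{easy} show that both conditions are necessary.

Suppose that the product condition holds and cutoff fails, and apply Proposition \ref{coarse}. Let $g_T$ be the value of $F_{|T|}$ at the ordered product of the $z_i$ with $i\in T$, and put $f=g_{[r]}$. The $F_s$ are class functions, so $F_s(az_ib)=F_s(baz_i)$ and $F_{s-1}(ab)=F_{s-1}(ba)$. Hence $g_T-g_{T\setminus i}$ has the law of $\xi_{|T|}$ for every $i\in T$.

Theorem \ref{oper} therefore applies exactly as in Section \ref{irr}. Normalizing the $\Pi_A$ gives a balanced planting $(A,x)$, of fixed size $j$, under which $\ee(D_Af)^2\ge\delta$. Expanding $D_A$, we find a nonempty set of ranks in $[j]$ such that the elements of $A$ with these ranks form a set $B$ with
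\[ \ee(E_{A\setminus B}f-E_Af)^2\ge4^{-j}\delta. \]
The pair $(B,x_B)$ is again a balanced planting. Let $\ee'$ refer to its planted walk, in which the steps in $A\setminus B$ are uniform. Jensen's inequality gives $\ee'(f-E_Af)^2\ge4^{-j}\delta$.

Neither $E_Af$ nor $g_{[r]\setminus B}$ involves the steps in $B$. For each fixed $A$, both lie within $O(r^{-1/2})$ of $f$ in the norm $\|\cdot\|_2$. It follows that
\[ \ee'(f-g_{[r]\setminus B})^2\ge4^{-j}\delta-o(1). \]

Now delete the planted steps one at a time, beginning with the latest. The remaining ones keep their positions, so each shortened sequence carries a balanced planting. Let $Y_i$ be the value of $g_T$ when $i$ planted steps remain. For a sequence of length $s$, put $y_m=(g_{[s]}-g_{[s]\setminus m})_+$, so that $\|y_m\|_2^2=O(1/(wr))$. The second bound of Lemma \ref{contig} then gives $\ee'(Y_i-Y_{i-1})_+=O(w^{-1/2})$.

As in \eqref{down}, we conclude that $\ee'f\le p_r(F_r)-4^{-j}\delta+o(1)$. Part 3 of Proposition \ref{coarse} shows that $(B,x_B)$ is a shortcut at time $r+u$.
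\end{proof}

\section{An example} \label{example}

We close by showing that shortcuts do occur when $\eta$ is irreducible, and that no bound on $j$ holds for all sequences. The construction turns the appearance of a cycle in a random graph into a mixing problem.

Fix $\ell\ge3$. Let $\mathcal Z$ be the set of graphs on $[n]$ with no cycle of length $\ell$, and let $p\ge n\cdot n!\,|\mathcal Z|$ be a prime. The group $Q=(\mathbb F_p^*)^{\mathcal Z}\rtimes S_n$ acts on $W=\mathbb F_p^{\mathcal Z}$ by scaling and permuting the coordinates. Say that $a\in W$ \emph{has edge} $e$ if $a(Z)=0$ exactly when $e\in Z$. The vectors which have an edge form one $Q$-orbit $\mathcal O$, and a uniform element of $\mathcal O$ has a uniform edge.

Let $G=\widehat W\rtimes Q$, where $\widehat W$ is the character group of $W$. Let $\eta$ have basis $\mathcal O$, with $Q$ permuting the basis and $\psi\in\widehat W$ multiplying $a$ by $\psi(a)$. The weights of $\widehat W$ are distinct and are permuted transitively, so $\eta$ is irreducible.

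\begin{prop}
In this example $\beta\le1/2+o(1)$, and for each $c>0$,
\[ \Delta(\lfloor cn\rfloor)\to\exp\big(-(2c)^{\ell}/(2\ell)\big). \]
Thus the product condition holds and cutoff fails. Every shortcut has $j\ge\ell$.
\end{prop}

\begin{proof}
By the Erd\H os--Stone theorem, a graph in $\mathcal Z$ contains at most a fraction $1/2+o(1)$ of all edges. Consider $g=(\psi,q)\ne1$ and a uniform $a\in\mathcal O$. If $q$ has a nontrivial part $s\in S_n$, it moves some edge $e$. Then $qa=a$ forces a linear relation between the nonzero coordinates $a(\{e\})$ and $a(\{se\})$, which has probability at most $1/(p-1)$. If $s=1$ and $q$ rescales the coordinate $Z$ nontrivially, then $qa=a$ forces the edge of $a$ to lie in $Z$. If $q=1$ and $\psi$ is nontrivial on the coordinate $Z$, then given an edge outside $Z$ the mean of $\psi(a)$ has modulus at most $1/(p-1)$. In each case $|\chi^{\eta}(g)|/d_{\eta}\le1/2+o(1)$.

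Let $W^*$ be the orbit of vectors with no zero coordinate, and let $H\subseteq Irr(G)$ consist of the representations whose weights lie in $W^*$. Then $P_U(H)$ is the fraction of the weights of $U$ which lie in $W^*$. In particular, $\pi(H)=1-o(1)$. Let $\zeta_r$ be the probability that $r$ independent uniform edges contain no $\ell$-cycle.

The representation $\eta^r$ has basis $\mathcal O^r$, and $(a_1,\ldots,a_r)$ has weight $\sum a_i$. If the edges of the $a_i$ form a graph $Z\in\mathcal Z$, then this weight vanishes at $Z$. Hence $\Delta(r)\ge\zeta_r-o(1)$.

Suppose instead that the edges contain an $\ell$-cycle. Then each coordinate is nonzero in some $a_i$, so the weight lies in $W^*$ with probability at least $1-|\mathcal Z|/(p-1)$. The tuple also has trivial stabilizer in $Q$ with probability at least $1-n!/(p-1)$. Indeed, no pure scaling fixes it. If an element with $s\ne1$ fixes it, then $s$ fixes the edges of $a_1$ and $a_2$ and moves some other edge $e$, and $a_1/a_2$ takes the same value at $\{e\}$ and $\{se\}$.

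Each free orbit of tuples with weights in $W^*$ spans a copy of $\mathrm{Ind}_{\widehat W}^G(a)$ with $a\in W^*$. The distribution attached to this representation is $\pi$ conditioned on $H$. Therefore $\Delta(r)=\zeta_r+o(1)$. The limit of $\zeta_{\lfloor cn\rfloor}$ is given by the Poisson law for short cycles (Chapter 3 of \cite{JLR}).

Finally, let $U\subseteq V^{\otimes j}$ with $j<\ell$. Each weight of $U$ is a sum of $j$ elements of $\mathcal O$. Given $j$ fixed edges and $r=O(n)$ random ones, the expected number of $\ell$-cycles which use a fixed edge is $O(1/n)$. So $P_{U\otimes\eta^{r-j}}(H)\le1-\zeta_r+o(1)$. The distance of this measure from $\pi$ is thus at least $\Delta(r)-o(1)$, and $U$ is not a shortcut.
\end{proof}

\end{document}
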